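\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prob}[thm]{Problem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}{Definition}[section]
\DeclareMathOperator{\spex}{spex}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\emb}{emb}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\eps}{\varepsilon}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\h}{\mathbf{h}}

\begin{document}
\title{Sharp edge-spectral supersaturation for color-critical graphs\\ with chromatic number three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K_{s,t}^+$ be the graph $K_{s,t}$ with one extra edge in the part of size $s$, and let
$g_k(m)=\frac12\big(k-1+\sqrt{4m-k^2+1}\big)$.
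Fang, Lin and Zhai showed that, for $t+1\ge s\ge3$, the least number of copies of $K_{s,t}^+$ in an $m$-edge graph with spectral radius above $g_{s-1}(m)$ has order $m^{(s+t-1)/2}$.
We determine this number up to a factor $1+o(1)$, and we remove the restriction $t+1\ge s$.
For $s\le t$ the leading constant solves an explicit variational problem, and for $s=t+1$ it has a closed form.
For $s\ge t+2$ the threshold is $g_t(m)$ and the exponent is smaller; for instance, the minimum for $K_{4,2}^+$ is $(2^{-3/2}+o(1))m^{9/4}$.

The method applies to every color-critical graph $F$ with $\chi(F)=3$.
Among those $F$ not contained in a book, we characterize the ones for which exceeding the exact Tur\'an threshold forces $\Omega(m^{(|F|-1)/2})$ copies, and we give an asymptotic formula for each of them.
For every $F$ and all but finitely many $d>0$, we also determine the order of the number of copies forced by spectral radius above $\sqrt m+d$.
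\end{abstract}

\section{Introduction}

A supersaturation theorem counts the copies of a graph $F$ that must appear beyond its Tur\'an threshold.
The subject began with Rademacher's theorem on triangles.
It is best understood when $F$ is \emph{color-critical}, that is, when the removal of some edge lowers $\chi(F)$; see Mubayi \cite{Mub} and Pikhurko and Yilma \cite{PY}.
We consider the version in which the number of edges is given and the threshold is measured by the spectral radius.

All graphs are finite and simple, and $F$ has no isolated vertices.
We use $|G|$, $e(G)$, $A(G)$ and $\rho(G)$ for the order, size, adjacency matrix and spectral radius of $G$, and $N(F,G)$ for the number of copies of $F$ in $G$.
The edgeless graph of order $b$ is $E_b$, and $\deg_X(v)$ is the number of neighbors of $v$ in $X$.
Let $\spex(m,F)$ be the largest spectral radius of an $F$-free graph with $m$ edges, and put
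\[
N_F(m,\lambda):=\min\{N(F,G): e(G)=m,\ \rho(G)>\lambda\}.
\]
Asymptotic notation refers to $m\to\infty$ with $F$ fixed, and $f:=|F|$.

\subsection{The Brualdi-Hoffman-Tur\'an type problem}

Nosal \cite{Nos} proved that $\spex(m,K_3)=\sqrt m$, and Nikiforov \cite{Nik} extended this bound to all cliques.
For other color-critical graphs with chromatic number three, the extremal graphs usually have the following shape.

\begin{definition}[Split graphs]
Let $H$ be a graph and write $m-e(H)=\ell|H|+r$ with $0\le r<|H|$.
An $m$-edge \emph{split graph with core $H$} is obtained from $H\vee E_\ell$ by adding, if $r>0$, a vertex joined to $r$ vertices of $H$.
The one with core $K_k$ is denoted by $S_{k,m}$.
\end{definition}

We have $\rho(S_{k,m})\le g_k(m)$, where
\[
g_k(m):=\frac{k-1+\sqrt{4m-k^2+1}}2=\sqrt m+\frac{k-1}2+o(1)
\]
is the positive root of $x^2-(k-1)x=m-\binom k2$.
A \emph{book} is a graph $K_{2,t}^+$.

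\begin{thm}[Li, Liu and Zhang \cite{LLZ2}]\label{thm:LLZ}
Let $F$ be color-critical with $\chi(F)=3$.
Then $\spex(m,F)=\sqrt m+d_F+O(m^{-1/2})$ for a constant $d_F\ge0$, which is positive unless $F$ is a subgraph of a book.
If $3\le s\le t$ and $m$ is large, then $\spex(m,K_{s,t}^+)=\rho(S_{s-1,m})$.
\end{thm}

\subsection{Supersaturation via spectral radius}

Ning and Zhai \cite{NZ} found the least number of triangles in a graph with $\rho(G)>\sqrt m$.
Li, Liu and Zhang then raised the general question.

\begin{prob}[\cite{LLZ1}]\label{prob}
How many copies of a color-critical graph $F$ with $\chi(F)=r+1$ does an $m$-edge graph contain when its spectral radius exceeds $\sqrt{(1-1/r)2m}$?
\end{prob}

For $\chi(F)\ge4$, sharp answers were given by Fang, Lin and Zhai \cite{FLZ1} and by Chen and Li \cite{CL}.
For $\chi(F)=3$, the following theorem is our starting point.

\begin{thm}[Fang, Lin and Zhai \cite{FLZ2}]\label{thm:FLZ}
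If $t+1\ge s\ge3$ and $F=K_{s,t}^+$, then $N_F(m,g_{s-1}(m))=\Theta(m^{(s+t-1)/2})$.
\end{thm}

To our knowledge, leading constants in the three-chromatic case are known only for books and odd cycles.
Chen, Li and Tang \cite{CLT} found the constant $1/(2^tt!)$ for $K_{2,t}^+$.
Liu, Lou and Sun \cite{LLS} found the constant $\lceil k^2/2\rceil(k-1)!/(k+1)^k$ for $C_{2k+1}$, which answers a question from \cite{LLLZ}.

\subsection{Main results}

Let $F$ be color-critical with $\chi(F)=3$.
A \emph{frame} of $F$ is a triple $(v,X,Y)$, where $v\in V(F)$ and $(X,Y)$ is an ordered partition of $V(F)\setminus\{v\}$ into two independent sets.
Since $F$ is not bipartite, $v$ has neighbors in both $X$ and $Y$.
For $\alpha>0$ and $\gamma,\beta\in[0,1]$, define
\begin{align*}
P_F(\alpha;\gamma,\beta)&:=\frac1{|\Aut F|}\sum_{(v,X,Y)}\alpha^{|X|-|Y|}\gamma^{\deg_X(v)}\beta^{\deg_Y(v)},\\
\Gamma(\alpha;\gamma,\beta)&:=\gamma\beta-\frac{\alpha}2\gamma(1-\gamma)-\frac1{2\alpha}\beta(1-\beta).
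\end{align*}
To interpret these, take a complete bipartite graph with parts of sizes about $\alpha\sqrt m$ and $\sqrt m/\alpha$, and join a new vertex to fractions $\gamma$ and $\beta$ of the two parts.
This creates about $P_F\,m^{(f-1)/2}$ copies of $F$ and changes $\rho(G)-\sqrt{e(G)}$ by about $\Gamma$.
For $d>0$, let
\[
c_F(\alpha,d):=\inf\Big\{\sum_iP_F(\alpha;\gamma_i,\beta_i):\ \sum_i\Gamma(\alpha;\gamma_i,\beta_i)>d\Big\},
\qquad c_F(d):=\inf_{\alpha>0}c_F(\alpha,d),
\]
where the first infimum is over all finite lists of pairs $(\gamma_i,\beta_i)$.
For $F=K_{s,t}^+$ with $s\ge3$ and $t\ge2$, we have $|\Aut F|=2(s-2)!\,t!$ and
\begin{equation}\label{eq:PK}
P_F(\alpha;\gamma,\beta)=\frac{\alpha^{s-t-1}\gamma\beta^t+\alpha^{t+1-s}\beta\gamma^t}{(s-2)!\,t!}.
\end{equation}

Our first result makes Theorem~\ref{thm:FLZ} asymptotically exact and extends it to all $s\ge3$ and $t\ge2$.

\begin{thm}\label{thm:main}
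Let $s\ge3$, $t\ge2$, $F=K_{s,t}^+$ and $k=\min\{s-1,t\}$.

{\rm(i)} If $s\le t$, then $c_F(\frac{s-2}2)>0$ and
$N_F(m,g_k(m))=\big(c_F(\tfrac{s-2}2)+o(1)\big)m^{(s+t-1)/2}$.

{\rm(ii)} If $s=t+1$, then $N_F(m,g_k(m))=(\nu_k/k!+o(1))m^k$, where
\[
\nu_2=\frac{11}{25},\qquad
\nu_k=\frac{k^2+2k}{2(k+1)^k}\ \ (k\ge4\text{ even}),\qquad
\nu_k=\frac{k^2+4k+1}{2(k+1)^k}\ \ (k\text{ odd}).
\]

{\rm(iii)} If $q:=s-t-1\ge1$, then $N_F(m,g_k(m))=(1+o(1))\Psi(m)/(s-2)!$, where
\[
\Psi(m):=\min_{a,J}\Big\{\frac{t-1}{2\,t!}\,m^ta^q+J\Big(\frac ma\Big)^{s-1}\Big\}.
\]
The minimum is over real $a>0$ and integers $J\ge\frac{(t-1)a^2}{2\sqrt m}$, with $J$ even if $t$ is odd. Moreover,
\[
\Psi(m)=\Theta(m^{t+q\kappa}),\qquad
\kappa:=\max\Big\{\frac q{t+2q},\ \frac{2q-1}{2t+4q-4}\Big\}<\frac12 .
\]

In {\rm(i)} and {\rm(iii)}, the same formulas hold with $\spex(m,F)$ in place of $g_k(m)$.
\end{thm}

The exponent in (iii) is less than $(s+t-1)/2=t+q/2$.
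For $K_{4,2}^+$, the AM--GM inequality gives $\Psi(m)\ge m^{9/4}/\sqrt2$, with equality at $J=1$ and $a^2=2\sqrt m$.
The minimum number of copies is therefore $(2^{-3/2}+o(1))m^{9/4}$.

For a general $F$, let $\tau(F)$ be the largest $t$ such that $F$ is a spanning subgraph of $K_{f-t,t}^+$.

\begin{thm}\label{thm:const}
Let $F$ be color-critical with $\chi(F)=3$ and $2\tau(F)\ge f-1$.
Suppose that $\lambda=\lambda(m)\ge\spex(m,F)$ and $\lambda-\sqrt m\to d\in(0,\infty)$.
Then $c_F(d)>0$, and the following hold.

{\rm(i)} If $2\tau(F)\ge f$, then $N_F(m,\lambda)=(c_F(d)+o(1))m^{(f-1)/2}$.

{\rm(ii)} If $2\tau(F)=f-1$, then
\[
N_F(m,\lambda)=(1+o(1))\min\big\{c_F(d)m^{(f-1)/2},\ \min_SN(F,S)\big\}=\Theta(m^{(f-1)/2}),
\]
where $S$ ranges over the $m$-edge split graphs with $\rho(S)>\lambda$ and a core of order at most $\log m$.
\end{thm}

The next theorem needs no assumption on $\tau(F)$.
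Write $c(T)$ for the number of components of $T$, and set
\[
\theta^*(F):=\min_{0\le y\le1/2}\ \max_I\ \big\{(1-y)|I|+y\,c(F-I)\big\},
\]
where $I$ ranges over the independent sets of $F$ such that $F-I$ is a forest.

\begin{thm}\label{thm:exp}
Let $F$ be color-critical with $\chi(F)=3$.
There is a nondecreasing function $\theta_F:(0,\infty)\to\mathbb Q\cup\{-\infty\}$ with finitely many values, given by \eqref{eq:theta} below, such that
\[
N_F(m,\sqrt m+d)=\Theta(m^{\theta_F(d)})
\]
whenever $\theta_F$ does not jump at $d$. Here $m^{-\infty}=0$.
For every $d\ge f$ there is no jump, and $\theta_F(d)=\theta^*(F)$.
\end{thm}

\begin{cor}\label{cor}
Let $F$ be color-critical with $\chi(F)=3$, and suppose that $F$ is not a subgraph of a book.
Then $N_F(m,\spex(m,F))=\Theta(m^{(f-1)/2})$ if $F$ is a spanning subgraph of some $K_{s,t}^+$ with $t+1\ge s$.
Otherwise $N_F(m,\spex(m,F))=O(m^{\theta^*(F)})$ and $\theta^*(F)<(f-1)/2$.
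\end{cor}

These results leave part of Problem~\ref{prob} open.
When $2\tau(F)<f-1$, we do not determine the order at the finitely many jumps of $\theta_F$, which include the Tur\'an threshold, except in Theorem~\ref{thm:main}(iii).
We also have no closed form for $c_F(d)$ in general.

Several ideas come from earlier work.
We start from the stability theorem of \cite{FLZ1} and compare the Perron vector with that of a complete bipartite graph, as in \cite{LLZ2}.
The polynomial $P_F$ is modeled on the vertex-attachment polynomial of Pikhurko and Yilma \cite{PY}.
Lemma~\ref{lem:unbal} extends \cite[Lemma 2.4]{FLZ2}, whose block identity it uses, from cores of bounded order to cores of order $o(\sqrt m)$.
Second-order comparisons for bounded cores also appear in \cite{LLS}.

Section~\ref{sec2} collects the tools and Section~\ref{sec3} gives the constructions.
Section~\ref{sec4} describes graphs with few copies of $F$.
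Theorems~\ref{thm:main} and~\ref{thm:const} are proved in Section~\ref{sec5}, and Theorem~\ref{thm:exp} and Corollary~\ref{cor} in Section~\ref{sec6}.

\section{Preliminaries}\label{sec2}

From now on, $F$ is color-critical with $\chi(F)=3$.
Let $\dist(G,G')=|E(G)\triangle E(G')|$, and let $K_{U,V}$ be the complete bipartite graph with parts $U$ and $V$.
We quote two results.

\begin{lem}[{\cite[Theorem 1.3]{FLZ1}}]\label{lem:stab}
If $e(G)=m$, $\rho(G)\ge\sqrt m$ and $N(F,G)=o(m^{f/2})$, then there are disjoint sets $U,V\subseteq V(G)$ with $\dist(G,K_{U,V})=o(m)$.
\end{lem}

\begin{lem}[van der Corput; see {\cite[Theorem 5.13]{Tit}}]\label{lem:vdc}
Let $\phi$ be a real $C^4$ function on an interval of length $\ell\ge1$ on which $0<\Lambda\le|\phi^{(4)}|\le C\Lambda$.
Then the sum of $e^{2\pi i\phi(n)}$ over the integers $n$ of the interval is $O_C(\ell\Lambda^{1/14}+\ell^{3/4}\Lambda^{-1/14})$.
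\end{lem}

\begin{lem}\label{lem:perron}
Let $e(G)=m$ and $\dist(G,K_{U,V})=o(m)$, where $a=|U|$, $b=|V|$ and $a=O(b)$.
Let $\x$ be a nonnegative unit eigenvector for $\rho=\rho(G)$, and put
\[
\x^0=\frac{\mathbf 1_U}{\sqrt{2a}}+\frac{\mathbf 1_V}{\sqrt{2b}},\qquad
\gamma_v=\frac{\deg_U(v)}a,\qquad \beta_v=\frac{\deg_V(v)}b .
\]
Then $ab=(1+o(1))m$, $\rho=(1+o(1))\sqrt m$ and $\|\x-\x^0\|=o(1)$.
Moreover, uniformly in $v\in V(G)$,
\begin{align}
\rho^2x_v^2&=\tfrac12\big(\gamma_v\sqrt a+\beta_v\sqrt b\big)^2+o(\deg(v)),\label{eq:x1}\\
x_v&=\frac{\beta_v}{\sqrt{2a}}+\frac{\gamma_v}{\sqrt{2b}}+o(a^{-1/2}).\label{eq:x2}
\end{align}
\end{lem}

\begin{proof}
The matrix $A(G)-A(K_{U,V})$ has norm $o(\sqrt m)$.
The only positive eigenvalue of $A(K_{U,V})$ is $\sqrt{ab}=(1+o(1))\sqrt m$, with eigenvector $\x^0$.
Hence $\rho=(1+o(1))\sqrt m$ and $\rho\le\sqrt{ab}\,\langle\x,\x^0\rangle^2+o(\sqrt m)$, which gives $\|\x-\x^0\|=o(1)$.

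By Cauchy--Schwarz,
\[
\rho x_v=\sum_{u\sim v}x_u=\frac{\gamma_v\sqrt a+\beta_v\sqrt b}{\sqrt2}+o\big(\sqrt{\deg(v)}\big).
\]
Since $\gamma_v\sqrt a+\beta_v\sqrt b\le\sqrt{2\deg(v)}$, squaring gives \eqref{eq:x1}.
If we sum only over the neighbors in $U\cup V$, the error is $o(\sqrt b)$, and we obtain the lower bound in \eqref{eq:x2}.

For the upper bound, let $x^*=\max_ux_u$.
In $\rho^2x_v=\sum_{u\sim v}\sum_{w\sim u}x_w$, separate the edges $uw$ of $K_{U,V}$ from the others. This gives
\[
\rho^2x_v\le\beta_vb\sum_{w\in U}x_w+\gamma_va\sum_{w\in V}x_w+o(m)x^*.
\]
The two sums are at most $(1+o(1))\sqrt{a/2}$ and $(1+o(1))\sqrt{b/2}$.
Taking $x_v=x^*$ shows that $x^*=O(a^{-1/2})$, and \eqref{eq:x2} follows.
\end{proof}

\begin{lem}\label{lem:test}
Let $S$ consist of a graph $H$, an independent set, and edges between them with biadjacency matrix $M$, whose rows are indexed by $V(H)$.

{\rm(i)} If $\mu>0$ and $\mu^2\le\mu\,\z^\top A(H)\z+\|M^\top\z\|^2$ for a unit vector $\z$, then $\rho(S)\ge\mu$.

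{\rm(ii)} Suppose that $S$ is an $m$-edge split graph with core $H$ and remainder $r$, and that $H$ has order $a$ and average degree $\bar d$. Then
\[
\rho(S)^2-\bar d\,\rho(S)\ge m-e(H)-\frac{r(a-r)}a .
\]
In particular, $\rho(S)\ge\sqrt m+\bar d/2-O(a/\sqrt m)$ if $\bar d=O(1)$ and $a=O(\sqrt m)$.
\end{lem}

\begin{proof}
For (i), the vector $(\z,M^\top\z/\mu)$ has Rayleigh quotient at least $\mu$.
For (ii), take $\z=\mathbf 1/\sqrt a$.
Then $\z^\top A(H)\z=\bar d$ and $\|M^\top\z\|^2=m-e(H)-r+r^2/a$.
Apply (i) to the positive root of $\mu^2=\mu\bar d+\|M^\top\z\|^2$.
\end{proof}

Let $\emb(T,H)$ be the number of injective homomorphisms from $T$ to $H$.
Sorting the embeddings of $F$ by the preimage $I$ of $E_b$ gives, as $b\to\infty$,
\begin{equation}\label{eq:join}
N(F,H\vee E_b)=\frac{1+o(1)}{|\Aut F|}\sum_{I\text{ independent}}\emb(F-I,H)\,b^{|I|}.
\end{equation}

Suppose that $F=K_{s,t}^+$ with $s\ge3$ and $t\ge2$.
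Let $L$ and $R$ be its parts of sizes $s$ and $t$, and let $uu'$ be the extra edge.
The maximal independent sets are $R$, $L-u$ and $L-u'$.
With $a=|H|$, their total contribution to \eqref{eq:join} is $1+o(1)$ times
\begin{equation}\label{eq:T}
T(H,b):=e(H)\binom{a-2}{s-2}\frac{b^t}{t!}+J(H)\frac{b^{s-1}}{(s-2)!},
\qquad J(H):=\sum_{v\in V(H)}\binom{\deg_H(v)}t .
\end{equation}
Since $\binom jt\ge j-(t-1)$ for all $j\ge0$, we have
\begin{equation}\label{eq:J}
J(H)\ge2e(H)-(t-1)a .
\end{equation}

We end with some properties of $c_F$.
Both $P_F$ and $\Gamma$ are invariant under $(\alpha;\gamma,\beta)\mapsto(1/\alpha;\beta,\gamma)$. Put
\[
p_F(\alpha):=\frac{\partial P_F}{\partial\gamma}(\alpha;0,1)=\frac1{|\Aut F|}\sum_{(v,X,Y):\ \deg_X(v)=1}\alpha^{|X|-|Y|}.
\]
This is positive because $F$ is color-critical.

\begin{lem}\label{lem:c}
Let $0<\alpha\le1$ and $d>0$.

{\rm(i)} If $\xi,\zeta\ge0$ and $\sum_i\Gamma(\alpha;\gamma_i,\beta_i)+(1-\frac\alpha2)\xi+(1-\frac1{2\alpha})\zeta>d$, then
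\[
c_F(\alpha,d)\le\sum_iP_F(\alpha;\gamma_i,\beta_i)+p_F(\alpha)\xi+p_F(1/\alpha)\zeta .
\]
In particular, $c_F(d)\le d\,p_F(\alpha)/(1-\alpha/2)$.

{\rm(ii)} We have $c_F(\alpha,d)>0$. If $2\tau(F)\ge f-1$, then $c_F(d)>0$.
\end{lem}

\begin{proof}
(i) Append to the list $n$ copies of each of $(\xi/n,1)$ and $(1,\zeta/n)$, and let $n\to\infty$.

(ii) Pairs with $\Gamma\le0$ may be discarded, so let $\Gamma>0$.
By AM--GM, $\gamma\beta>\sqrt{\gamma(1-\gamma)\beta(1-\beta)}$. Thus
\begin{equation}\label{eq:pos}
\gamma+\beta>1\qquad\text{and}\qquad\Gamma\le\gamma\beta .
\end{equation}
Also $\Gamma>0$ implies $\alpha\gamma>(1-\beta)/2$.
So either $\beta\ge1/2$, or $\gamma>1/2$ and $\alpha>1/4$.
With $\tau=\tau(F)$, there is a frame with $\deg_X(v)=1$ and $|Y|=\tau$.
This frame and its mirror image $(v,Y,X)$ give
\[
|\Aut F|\,P_F\ge\alpha^{f-1-2\tau}\gamma\beta^f+\alpha^f\beta\gamma^f
\ge8^{-f}\min\{1,\alpha^{f-1-2\tau}\}\,\Gamma .
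\]
Both assertions follow, the second by the symmetry $\alpha\mapsto1/\alpha$.
\end{proof}

\section{Sharpness constructions}\label{sec3}

\begin{lem}\label{lem:up1}
If $d>0$ and $\lambda\le\sqrt m+d+o(1)$, then $N_F(m,\lambda)\le(c_F(d)+o(1))m^{(f-1)/2}$.
\end{lem}

\begin{proof}
Fix $\alpha$ and a list with $\sum_i\Gamma(\alpha;\gamma_i,\beta_i)>d$.
By continuity we may assume that $\alpha^2=p_1/p_2$ for positive integers $p_1,p_2$. Set
\[
m'=m-\sqrt m\sum_i\Big(\gamma_i\alpha+\frac{\beta_i}\alpha\Big)-m^{1/3},\quad
n_1=\Big\lceil\sqrt{\tfrac{m'}{p_1p_2}}\Big\rceil,\quad
n_2=\Big\lceil\sqrt{n_1^2-\tfrac{m'}{p_1p_2}}\Big\rceil .
\]
Then $n_2=O(m^{1/4})$.
The integers $a=p_1(n_1+n_2)$ and $b=p_2(n_1-n_2)$ therefore equal $\alpha\sqrt m$ and $\sqrt m/\alpha$ up to $O(m^{1/4})$, and $ab=m'+O(m^{1/4})$.

Take $K_{U,V}$ with $|U|=a$ and $|V|=b$.
For each $i$, add a vertex $v_i$ with $\lfloor\gamma_ia\rfloor$ neighbors in $U$ and $\lfloor\beta_ib\rfloor$ neighbors in $V$.
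The result has $m-(1+o(1))m^{1/3}$ edges.
Add one more vertex, joined to as many vertices of $U$ as are needed to reach $m$ edges, and call the graph $G$.

Every copy of $F$ in $G$ contains some $v_i$, and $O(m^{(f-2)/2})$ copies contain two of them.
The embeddings that use exactly one $v_i$ are classified by frames. Hence
\[
N(F,G)=\Big(\sum_iP_F(\alpha;\gamma_i,\beta_i)+o(1)\Big)m^{(f-1)/2}.
\]

Let $\rho_0=\sqrt{ab}$, let $\x^0$ be as in Lemma~\ref{lem:perron}, and let $\omega_i=\sum_{u\sim v_i}x^0_u=O(m^{1/4})$.
Extend $\x^0$ by giving $v_i$ the weight $\omega_i/\rho_0$.
The Rayleigh quotient yields $\rho(G)\ge\rho_0+\sum_i\omega_i^2/\rho_0-o(1)$. Here
\[
\rho_0=\sqrt m-\frac12\sum_i\Big(\gamma_i\alpha+\frac{\beta_i}\alpha\Big)+o(1),\qquad
\frac{\omega_i^2}{\rho_0}=\frac12\Big(\gamma_i\sqrt\alpha+\frac{\beta_i}{\sqrt\alpha}\Big)^2+o(1).
\]
Since
\begin{equation}\label{eq:Gamma}
\Gamma(\alpha;\gamma,\beta)=\frac12\Big(\gamma\sqrt\alpha+\frac\beta{\sqrt\alpha}\Big)^2-\frac12\Big(\gamma\alpha+\frac\beta\alpha\Big),
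\end{equation}
we get $\rho(G)\ge\sqrt m+\sum_i\Gamma(\alpha;\gamma_i,\beta_i)-o(1)>\lambda$.
\end{proof}

\begin{lem}\label{lem:up2}
In the setting of Theorem~\ref{thm:main}{\rm(iii)}, we have $\Psi(m)=\Theta(m^{t+q\kappa})$ and
\[
N_F(m,g_t(m))\le(1+o(1))\Psi(m)/(s-2)! .
\]
\end{lem}

\begin{proof}
For a given $a$, the least admissible $J$ is $\Theta(1+a^2/\sqrt m)$.
The two terms of $\Psi$ then have orders $m^ta^q$ and $(1+a^2/\sqrt m)(m/a)^{s-1}$.
The first increases with $a$, and the second decreases because $s\ge4$.
If $2q\le t$, then $\kappa=q/(t+2q)\le1/4$.
If $2q\ge t$, then $\kappa=(2q-1)/(2t+4q-4)\in[1/4,1/2)$.
In both cases, substitution shows that
\begin{equation}\label{eq:balance}
(1+m^{2\kappa-1/2})\,m^{(1-\kappa)(s-1)}=\Theta(m^{t+q\kappa}).
\end{equation}
Thus $\Psi(m)=\Theta(m^{t+q\kappa})$, and a minimizer $(a^*,J)$ has $a^*=\Theta(m^\kappa)$ and $J=o(a^*)$.

Fix a small $\eps>0$.
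Consider the integers $a\in[(1-2\eps)a^*,(1-\eps)a^*]$ with $(t-1)a\equiv J\pmod2$.
They include a whole parity class of this interval.
For each of them there is a graph $H$ of order $a$ with $J$ vertices of degree $t$ and all others of degree $t-1$.
Let $S$ be an $m$-edge split graph with core $H$ and remainder $r$, and put $\rho=\rho(S)$.
By Lemma~\ref{lem:test}(ii), $\rho\ge(1-o(1))\sqrt m$ and
\begin{equation}\label{eq:up2}
\rho^2-(t-1)\rho-m\ge\frac{\rho J}a-\frac{(t-1)a+J}2-r .
\end{equation}
We choose $a$ so that the right side is positive, which implies $\rho>g_t(m)$.

If $\kappa<1/4$, then $a=o(\rho J/a)$, and any $a$ will do.
Suppose that $\kappa\ge1/4$.
The constraint on $J$ gives $\rho J/a\ge(1+2\eps-o(1))(t-1)a/2$, so it suffices to have $r\le\eps a/2$.
Write $a=2n+j$ with $j\in\{0,1\}$ fixed.
For a fixed integer $h\ne0$, the fourth derivative of $\phi(n)=hm/(2n+j)$ has order $m/a^5$, which is $\Omega(a^{-3})$ and $O(a^{-1})$.
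By Lemma~\ref{lem:vdc}, the corresponding exponential sum is $O(a^{27/28})$.
By Weyl's criterion, the numbers $m/a$ are asymptotically equidistributed modulo $1$.
We may therefore choose $a$ such that the fractional part of $m/a-(t-1)/2$ lies in $[\eps/4,\eps/2]$.
Now $r/a$ is the fractional part of $m/a-(t-1)/2-J/(2a)$, and $J=o(a)$.
Hence $r\le\eps a/2$.

It remains to count copies in $H\vee E_b\supseteq S$, where $b=\lceil m/a\rceil$.
If $I\subsetneq R$, then $F-I$ has a vertex of degree $s>t$, so it does not embed in $H$.
If $I\subseteq L$ and $|I|\le s-2$, then $F-I$ is connected and has a vertex of degree at least $t$, so $\emb(F-I,H)=O(J)$.
By \eqref{eq:join} and \eqref{eq:T},
\[
N(F,S)\le(1+o(1))T(H,b)\le(1+O(\eps))\Psi(m)/(s-2)! .
\]
Since $\eps$ is arbitrary, the lemma follows.
\end{proof}

\section{Properties of graphs with few copies of $F$}\label{sec4}

In this section, $G$ runs through a sequence of graphs with $m=e(G)\to\infty$ such that
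\begin{equation}\label{eq:standing}
\rho:=\rho(G)\ge\sqrt m+d-o(1)\quad\text{for a fixed }d>0,\qquad N(F,G)=O(m^{(f-1)/2}).
\end{equation}
An asymptotic lower bound holds if every sequence has a subsequence on which it holds, so we pass to subsequences freely.
By Lemma~\ref{lem:stab}, there are $U,V$ with $|U|\le|V|$ and $\dist(G,K_{U,V})=o(m)$.
We may assume that $|U|/\sqrt m\to\alpha\in[0,1]$.
Let $\x$ be a nonnegative unit eigenvector for $\rho$.

\begin{lem}\label{lem:bal}
If $\alpha>0$, then $N(F,G)\ge(c_F(\alpha,d)-o(1))m^{(f-1)/2}$.
\end{lem}

\begin{proof}
Fix a small $\eps>0$.
The constants in $O(\eps)$ will not depend on $\eps$, while the $o(1)$ terms may.

Let $A$ consist of the vertices with at least $(1-\eps)|V|$ neighbors in $V$ and at most $\eps|U|$ neighbors in $U$.
Define $B$ in the same way with $U$ and $V$ exchanged, and let $W=V(G)\setminus(A\cup B)$.
Each vertex of $(A\triangle U)\cup(B\triangle V)$ lies in $\Omega(\eps\sqrt m)$ pairs of $E(G)\triangle E(K_{U,V})$, so there are $o(\sqrt m)$ such vertices.
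Hence $\dist(G,K_{A,B})=o(m)$.

Apply Lemma~\ref{lem:perron} to the pair $(A,B)$, and use its notation $a,b,\gamma_v,\beta_v$ for this pair.
Passing from $(U,V)$ to $(A,B)$ changes these densities by $o(1)$.
So the following statements hold, together with their mirror images:
\begin{itemize}
\item if $v\in A$, then $\beta_v\ge1-2\eps$ and $\gamma_v\le2\eps$;
\item if $v\in W$ and $\gamma_v\le\eps/2$, then $\beta_v\le1-\eps/2$.
\end{itemize}
Put $W_1=\{v\in W:\min\{\gamma_v,\beta_v\}\ge\alpha\eps/8\}$, $\xi=e(A)/a$ and $\zeta=e(B)/b$.

\medskip
\noindent\textbf{Step 1: counting copies.}
Take $v\in W_1$ and a frame $(v',X,Y)$.
Map $v'$ to $v$, $X$ into $A$ and $Y$ into $B$, sending the neighbors of $v'$ to neighbors of $v$.
Only $o(m^{(f-1)/2})$ of these maps are not injective or use one of the $o(m)$ non-edges between $A$ and $B$.

Next, orient each edge $uu'$ of $G[A]$ once, and take a frame $(v',X,Y)$ with $\deg_X(v')=1$.
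Map $v'$ to $u$, its neighbor in $X$ to $u'$, the rest of $X$ into $A$, and $Y$ into $B$.
A fraction $1-O(\eps)$ of these $a^{|X|-1}b^{|Y|}$ maps are embeddings.
Treat the edges of $G[B]$ in the same way.

All these embeddings are distinct, so
\begin{equation}\label{eq:cost}
\frac{N(F,G)}{m^{(f-1)/2}}\ge(1-o(1))\sum_{v\in W_1}P_F(\alpha;\gamma_v,\beta_v)+(1-O(\eps))\big(p_F(\alpha)\xi+p_F(1/\alpha)\zeta\big).
\end{equation}
By \eqref{eq:standing}, $|W_1|$ is bounded in terms of $\eps$, and $\xi,\zeta$ are bounded independently of $\eps$.

\medskip
\noindent\textbf{Step 2: bounding the spectral radius.}
Let $w=\|\x_W\|^2=o(1)$ and $m_0=e(A,B)$.
We split $\rho=\x^\top A(G)\x$ into three parts.
The edges meeting $W$ contribute at most $2\sum_{v\in W}x_v\sum_{u\sim v}x_u=2\rho w$.
The edges between $A$ and $B$ form a bipartite graph, so they contribute at most $\sqrt{m_0}(1-w)$.
By \eqref{eq:x2}, the edges inside $A$ and $B$ contribute at most $(1+O(\eps))(\xi+\zeta)$.
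Rearranging gives
\[
(1-w)(\rho-\sqrt{m_0})\le\sum_{v\in W}\rho x_v^2+\xi+\zeta+O(\eps).
\]
On the other hand, $\rho-\sqrt{m_0}\ge d-o(1)+(m-m_0)/(2\sqrt m)$, where
\[
m-m_0=a\xi+b\zeta+\sum_{v\in W}\big(\gamma_va+\beta_vb+\tfrac12\deg_W(v)\big).
\]
Using \eqref{eq:x1} and \eqref{eq:Gamma}, we obtain
\begin{equation}\label{eq:gain}
d\le\sum_{v\in W}\Gamma_v+\Big(1-\frac\alpha2\Big)\xi+\Big(1-\frac1{2\alpha}\Big)\zeta+O(\eps),
\end{equation}
where, uniformly in $v$,
\[
\Gamma_v=\Gamma(\alpha;\gamma_v,\beta_v)-\frac{\deg_W(v)}{4\sqrt m}+o\Big(\frac{\deg(v)}{\sqrt m}\Big).
\]

Let $v\in W\setminus W_1$. If $\gamma_v<\alpha\eps/8$, then $1-\beta_v\ge\eps/2$, and
\[
\Gamma(\alpha;\gamma_v,\beta_v)\le\frac{\alpha\eps}8\beta_v-\frac\alpha4\gamma_v-\frac\eps{4\alpha}\beta_v\le-\frac\eps8\Big(\gamma_v\alpha+\frac{\beta_v}\alpha\Big).
\]
If $\beta_v<\alpha\eps/8$, then $1-\gamma_v\ge\eps/2$, and the same final bound holds.
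In both cases $\Gamma_v\le0$ for large $m$.
For the boundedly many $v\in W_1$, we have $\Gamma_v\le\Gamma(\alpha;\gamma_v,\beta_v)+o(1)$.

So \eqref{eq:gain} remains true with its sum replaced by $\sum_{v\in W_1}\Gamma(\alpha;\gamma_v,\beta_v)$.
After increasing $\xi$ by $O(\eps)$, we can apply Lemma~\ref{lem:c}(i).
Together with \eqref{eq:cost}, it gives $c_F(\alpha,d)\le N(F,G)/m^{(f-1)/2}+O(\eps)$.
\end{proof}

\begin{lem}\label{lem:unbal}
Suppose that $\alpha=0$.
Then $G$ has an induced subgraph $H$ of order $a=o(\sqrt m)$ with the following properties, where $\bar d$ and $\sigma^2$ are the mean and the variance of the degrees of $H$.

{\rm(i)} $\bar d\ge2d-o(1)$.

{\rm(ii)} $N(F,G)\ge(1-o(1))N(F,H\vee E_{\lceil m/a\rceil})$.

{\rm(iii)} If $\bar d=O(1)$, then $\rho^2-\bar d\rho\le m-e(H)+(1+o(1))\sigma^2$.

{\rm(iv)} If $a=O(1)$, then some $m$-edge split graph with core $H$ has spectral radius at least $\rho$.
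\end{lem}

\begin{proof}
Let $b=|V|$ and $\beta_v=\deg_V(v)/b$.
By Lemma~\ref{lem:perron}, there is $\delta=\delta(m)\to0$ that bounds each of
\[
\max_v\big|x_v\sqrt{2|U|}-\beta_v\big|,\qquad\|\x-\x^0\|,\qquad\dist(G,K_{U,V})/m,\qquad\sqrt m/b .
\]
Put $\eps=\delta^{1/4}$, and define
\[
A=\{v:\beta_v\ge1-\eps\},\qquad W=\{v:\eps\le\beta_v<1-\eps\},\qquad B=\{v:\beta_v<\eps\}.
\]
Let $A'=A\cup W$, $H=G[A]$ and $a=|A|$.

Each vertex of $(U\setminus A)\cup(A'\setminus U)$ lies in at least $\eps b$ pairs of $E(G)\triangle E(K_{U,V})$, so there are $O(\delta/\eps)|U|$ such vertices.
Hence $a$ and $|A'|$ are both $(1+o(\eps))|U|$, and $\|\x_{A'}\|^2=\frac12+o(\eps)$.
Any set of at most $f$ vertices of $A$ has at least $(1-f\eps)b-a=(1-o(1))m/a$ common neighbors outside $A$.
In view of \eqref{eq:join}, this proves (ii).

Let $\z=\x_{A'}/\|\x_{A'}\|$ and $\y=\x_B/\|\x_{A'}\|$. Then
\[
\sqrt a\,z_u=\beta_u+o(\eps)\quad(u\in A'),\qquad\sqrt a\,y_v=o(1)\quad(v\in B).
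\]
Let $M$ be the $A'\times B$ biadjacency matrix, and let $\h=M^\top\z$, so that $0\le h_v\le\sqrt{|A'|}$.
The eigenvalue equations are $\rho\z=A(G[A'])\z+M\y$ and $\rho\y=\h+A(G[B])\y$.
Each edge of $G[B]$ contributes $o(1)$ to $\h^\top A(G[B])\y$. Therefore
\begin{equation}\label{eq:block}
\rho^2=\rho\,\z^\top A(G[A'])\z+\|\h\|^2+o(1)\,e(B).
\end{equation}
Since $\|\z\|=1$, expanding the square shows that
\begin{equation}\label{eq:defect}
\|\h\|^2=e(A',B)-D,\qquad D:=\sum_{u\in A'}\sum_{v\in B}(M_{uv}-z_uh_v)^2 .
\end{equation}

(i) Each $u\in W$ has at least $\eps b-|A'|\ge\eps b/2$ neighbors $v\in B$, and $1-z_uh_v\ge\eps/2$ for each of them.
So $D\ge\eps^3b|W|/8$.
Also $\z^\top A(G[A'])\z\le(1+o(1))(\bar d+2|W|)$.
Thus \eqref{eq:block} and \eqref{eq:defect} give
\[
\rho^2\le m+(1+o(1))\rho\bar d-\big(\eps^3b/8-3\rho\big)|W| .
\]
Here $\rho=O(\delta b)=o(\eps^3b)$.
Since $\rho^2-m\ge(2d-o(1))\rho$, assertion (i) follows.

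The same inequality shows that $W=\varnothing$ when $\bar d=O(1)$.
We assume this for the rest of the proof.
Then $A'=A$, and $z_u=(1+o(1))/\sqrt a$ for all $u\in A$.

(iii) Write $\z=\mathbf u\cos\varphi+\mathbf u'\sin\varphi$, where $\mathbf u=\mathbf 1/\sqrt a$, $\mathbf u'\perp\mathbf u$ is a unit vector, and $\sin\varphi\ge0$.
(If $a=1$, take $\varphi=0$.)
The vector $A(H)\mathbf u-\bar d\mathbf u$ is orthogonal to $\mathbf u$ and has norm $\sigma$, and $\|A(H)\|\le a$. Hence
\[
\z^\top A(H)\z\le\bar d+2\sigma\sin\varphi+a\sin^2\varphi .
\]
There are at most $\eps ab$ non-edges between $A$ and $V\setminus A$.
So at least $(1-o(1))b$ vertices $v\in B$ have at least $2a/3$ neighbors in $A$.
For such a vertex, $z_uh_v\ge1/2$ for all $u\in A$, and so
\[
\sum_{u\in A}(M_{uv}-z_uh_v)^2\ge\sum_{u\in A}(1-z_uh_v)^2=\|\mathbf 1-h_v\z\|^2\ge a\sin^2\varphi .
\]
Thus $D\ge(1-o(1))m\sin^2\varphi$.
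As $\rho a=o(m)$, equations \eqref{eq:block} and \eqref{eq:defect} yield
\[
\rho^2-\bar d\rho\le m-e(H)+2\rho\sigma\sin\varphi-(1-o(1))m\sin^2\varphi\le m-e(H)+(1+o(1))\sigma^2 .
\]

(iv) Keep $\z$ fixed and modify the graph.
First replace each edge of $G[B]$ by a new vertex with one neighbor in $A$.
This raises $\|M^\top\z\|^2$ by $(1+o(1))e(B)/a$, which is at least the last term of \eqref{eq:block}.
Next, while two vertices outside $A$ have degrees $i$ and $j$ with $0<j\le i<a$, delete an edge at the second and add an edge from the first to $A$.
Each such step raises $\|M^\top\z\|^2$ by $2(i-j+1)/a+o(1)>0$.
After isolated vertices are removed, the process ends with an $m$-edge split graph with core $H$.
Lemma~\ref{lem:test}(i) with $\mu=\rho$ completes the proof.
\end{proof}

We call $H$ the \emph{core} of $G$.

\begin{lem}\label{lem:dich}
Along a subsequence, either $N(F,G)\ge(c_F(d)-o(1))m^{(f-1)/2}$, or $\alpha=0$ and the core of $G$ is a fixed graph.
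\end{lem}

\begin{proof}
By Lemma~\ref{lem:bal}, we may assume that $\alpha=0$ and $a\to\infty$.
Consider the independent sets $I$ for which $F-I$ has exactly one edge.
Each is the set $Y$ of exactly two frames with $\deg_X(v)=1$, and $\emb(F-I,H)=(2+o(1))e(H)a^{f-|I|-2}$.
By \eqref{eq:join} and Lemma~\ref{lem:unbal}(i) and (ii),
\[
N(F,G)\ge(1-o(1))\frac{e(H)}a\,p_F\Big(\frac a{\sqrt m}\Big)m^{(f-1)/2}\ge(d-o(1))\,p_F\Big(\frac a{\sqrt m}\Big)m^{(f-1)/2}.
\]
Since $a/\sqrt m\to0$, the last assertion of Lemma~\ref{lem:c}(i) gives the first alternative.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:const}}\label{sec5}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:const}}]
Lemma~\ref{lem:c}(ii) gives $c_F(d)>0$.
The upper bounds follow from Lemma~\ref{lem:up1} and the definition of $N_F$.
Let $G$ attain $N_F(m,\lambda)$. Then \eqref{eq:standing} holds.
By Lemma~\ref{lem:dich}, it remains to treat a fixed core $H$, say of order $a$.

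By Lemma~\ref{lem:unbal}, $H$ has an edge, and there is a split graph $S$ with core $H$ such that $\rho(S)>\lambda$ and $N(F,G)\ge(1-o(1))N(F,S)$.
Put $\tau=\tau(F)$.
We claim that $F-I\subseteq H$ for some independent set $I$ with $|I|\ge\tau$.
If $a\ge f-\tau$, this holds because $F\subseteq K_{f-\tau,\tau}^+$.
If $a<f-\tau$, note that $F\subseteq S$, because $\rho(S)>\spex(m,F)$.
More than $\tau$ vertices of this copy lie outside $H$, and they form the required set.

Hence $N(F,G)=\Omega(m^\tau)$.
If $2\tau\ge f$, this contradicts \eqref{eq:standing}, which proves (i).
If $2\tau=f-1$, the two lower bounds on $N(F,G)$ prove (ii).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
We treat the three ranges separately.

\medskip
\noindent\textbf{Case 1.} $s\le t$.
\medskip

Here $2\tau(F)\ge2t\ge f$.
By Theorem~\ref{thm:LLZ} and Lemma~\ref{lem:test}(ii), we have $\spex(m,F)\le g_k(m)$, and both numbers equal $\sqrt m+\frac{s-2}2+o(1)$.
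Apply Theorem~\ref{thm:const}(i).

\medskip
\noindent\textbf{Case 2.} $s=t+1$, so that $t=k$.
\medskip

The only independent sets of $F$ with at least $k$ vertices are $R$, $L-u$ and $L-u'$.
So for a fixed graph $H$ of order $a$, equations \eqref{eq:join} and \eqref{eq:T} give
\[
N(F,H\vee E_{\lceil m/a\rceil})=\frac{\nu(H)+o(1)}{k!}\,m^k,\qquad
\nu(H):=\frac1{a^k}\Big(e(H)\binom{a-2}{k-1}+kJ(H)\Big).
\]
For $k=2$, let $H$ be the disjoint union of an edge and a path with three vertices.
For $k\ge3$, let $H$ be $K_{k+1}$ minus a maximum matching if $k$ is even, and $K_{k+1}$ minus a matching of size $(k-1)/2$ if $k$ is odd.
Then $\nu(H)=\nu_k$, and $H$ has average degree greater than $k-1$.
Lemma~\ref{lem:test}(ii) now gives the upper bound.

For the lower bound, put $d=(k-1)/2$.
If $\Gamma>0$, then \eqref{eq:PK} and \eqref{eq:pos} give
\[
(k-1)!\,k!\,P_F=\gamma\beta(\beta^{k-1}+\gamma^{k-1})\ge2^{2-k}\Gamma .
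\]
Hence $k!\,c_F(d)\ge2^{1-k}/(k-2)!$.
For $k=2$ this is $1/2>\nu_2$.
For $k\ge3$, the AM--GM bound $(k+1)^k\ge2^kk!$ yields
\[
\nu_k\le\frac{k^2+4k+1}{2^{k+1}k!}\le\frac{4k(k-1)}{2^{k+1}k!}=\frac{2^{1-k}}{(k-2)!}.
\]
By Lemma~\ref{lem:dich}, it remains to show that $\nu(H)\ge\nu_k$ when $H$ is the fixed core of graphs with $\rho>g_k(m)$.

By Lemma~\ref{lem:unbal}(i), $\bar d\ge k-1$, so $a\ge k$.
If $\bar d=k-1$, then Lemma~\ref{lem:unbal}(iii) gives $e(H)-\binom k2<(1+o(1))\sigma^2$, and in particular $\sigma>0$.
Thus $a\ge k+1$, and
\begin{equation}\label{eq:alt}
\bar d>k-1,\qquad\text{or}\qquad\bar d=k-1\ \text{ and }\ \sigma^2\ge\frac{(k-1)(a-k)}2 .
\end{equation}
Write $J=J(H)$.

Suppose first that $k=2$, so that $\nu(H)=(e(H)(a-2)+2J)/a^2$.
If $\bar d=1$, then $a\ge4$ and $\sigma^2=2J/a$, and \eqref{eq:alt} gives $\nu(H)\ge(a-2)/a\ge1/2$.
If $\bar d>1$ and $a$ is even, then $e(H)\ge a/2+1$, and $J\ge2$ by \eqref{eq:J}; so $\nu(H)>1/2$.
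If $\bar d>1$ and $a$ is odd, then $e(H)\ge(a+1)/2$ and $J\ge1$, so
\[
\nu(H)\ge\frac12-\frac1{2a}+\frac1{a^2}\ge\frac{11}{25}.
\]

Next let $k\ge3$ and $a=k+1$.
If $\bar d=k-1$, the complement of $H$ has $\ell=(k+1)/2$ edges and average degree $1$.
The squares of the degrees of a graph with $\ell$ edges sum to at most $\ell(\ell+1)$.
This gives $\sigma^2\le(k-1)/4$, contrary to \eqref{eq:alt}.
So $e(H)\ge\lceil k^2/2\rceil$.
By \eqref{eq:J}, $J\ge1$ for even $k$ and $J\ge2$ for odd $k$.
Hence $\nu(H)\ge\nu_k$.

Finally let $k\ge3$ and $a\ge k+2$. Then
\begin{equation}\label{eq:largea}
\nu(H)\ge\frac{k-1}2\binom{a-2}{k-1}a^{1-k},
\end{equation}
and the right side increases with $a$.
At $a=k+2$, it exceeds $\nu_k$ if and only if
\[
\frac{k^3-k}{2(k+1)^k\nu_k}>\Big(\frac{k+2}{k+1}\Big)^{k-1}.
\]
For $k=4$ and $k=5$, the left side is at least $5/2$ and the right side is less than $2$.
For $k\ge6$, the left side exceeds $3$ and the right side is less than $e$.

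This leaves $k=3$, where $\nu_3=11/64$. Each of the following bounds exceeds $11/64$.
\begin{itemize}
\item If $a\ge7$, then \eqref{eq:largea} gives $\nu(H)\ge10/49$.
\item If $a=6$, then $H$ is not $2$-regular by \eqref{eq:alt}. So $e(H)\ge6$, $J\ge1$ and $\nu(H)\ge39/216$.
\item If $a=5$ and $\bar d>2$, then $e(H)\ge6$ and $J\ge2$, so $\nu(H)\ge24/125$.
\item If $a=5$ and $\bar d=2$, then $\sigma^2\ge2$.
If $J\le2$, the maximum degree is at most $3$ and at most two vertices attain it, which forces $\sigma^2\le6/5$.
So $J\ge3$, and again $\nu(H)\ge24/125$.
\end{itemize}

\noindent\textbf{Case 3.} $s\ge t+2$.
\medskip

Put $\theta=t+q\kappa$ and $\lambda=\min\{g_t(m),\spex(m,F)\}$.
We show that
\begin{equation}\label{eq:goal}
N_F(m,\lambda)\ge(1-o(1))\Psi(m)/(s-2)! .
\end{equation}
This implies that no $F$-free graph has spectral radius above $\lambda$, so $\lambda=\spex(m,F)\le g_t(m)$.
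Lemma~\ref{lem:up2} then gives the result at both thresholds.

If $H$ has fewer than $s$ vertices and maximum degree less than $t$, then every split graph with core $H$ is $F$-free.
Indeed, $F-R$ has $s$ vertices, while $F-(L-u)$ and $F-(L-u')$ are copies of $K_{1,t}$.
In particular, $S_{t,m}$ is $F$-free.
Let $G$ attain $N_F(m,\lambda)$ and put $\rho=\rho(G)$.
By Lemma~\ref{lem:test}(ii),
\begin{equation}\label{eq:thr}
\rho^2-(t-1)\rho>m-\binom t2-\frac t4 .
\end{equation}
By Lemma~\ref{lem:up2}, $N(F,G)=O(m^\theta)=o(m^{(f-1)/2})$.
So \eqref{eq:standing} holds with $d=(t-1)/2$, and Lemmas~\ref{lem:bal} and~\ref{lem:c}(ii) force $\alpha=0$.
The core $H$ satisfies $\bar d\ge t-1-o(1)$ and
\begin{equation}\label{eq:lowT}
N(F,G)\ge(1-o(1))T(H,m/a).
\end{equation}

Suppose that $H$ is a fixed graph.
Since $\theta<s-1$, we have $J(H)=0$.
So $H$ is $(t-1)$-regular, and Lemma~\ref{lem:unbal}(iii) gives
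\[
\rho^2-(t-1)\rho\le m-\frac{(t-1)a}2 .
\]
If $a\ge s\ge t+2$, this contradicts \eqref{eq:thr}, because $t-1>t/4$.
If $t\le a<s$, it gives $\rho\le g_t(m)$, while Lemma~\ref{lem:unbal}(iv) gives $\rho\le\spex(m,F)$.
This contradicts $\rho>\lambda$.

We may therefore assume that $a\to\infty$.
The first term of $T(H,m/a)$ is $\Omega(m^ta^q)$, so $a=O(m^\kappa)$.
The second term and \eqref{eq:balance} give
\[
J(H)=O\big((1+m^{2\kappa-1/2})(a/m^\kappa)^{s-1}\big)=O(a).
\]
Since $t\ge2$, we get $\sum_v\deg_H(v)^2=O(a+J(H))=O(a)$.
Thus $\bar d$ and $\sigma^2$ are bounded.

Let $\Delta=2e(H)-(t-1)a$, which is even if $t$ is odd.
Comparing \eqref{eq:thr} with Lemma~\ref{lem:unbal}(iii) gives $\rho\Delta/a\ge e(H)-O(1)$. Hence
\[
\Delta\ge(1-o(1))\frac{(t-1)a^2}{2\sqrt m}>0 .
\]
So $(a',\Delta)$ is admissible in the definition of $\Psi(m)$ for some $a'=(1-o(1))a$.
By \eqref{eq:lowT} and \eqref{eq:J},
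\[
(s-2)!\,N(F,G)\ge(1-o(1))\Big(\frac{t-1}{2\,t!}m^ta^q+\Delta\Big(\frac ma\Big)^{s-1}\Big)\ge(1-o(1))\Psi(m).
\]
This proves \eqref{eq:goal} and the theorem.
\end{proof}

\section{Proofs of Theorem \ref{thm:exp} and Corollary \ref{cor}}\label{sec6}

For a graph $H$, let $j(H)$ be the largest size of an independent set $I$ of $F$ with $F-I\subseteq H$.
If there is no such set, put $j(H)=-\infty$.

A \emph{rooted graph} is a pair $(Q,Z)$ with $Z\subsetneq V(Q)$.
Let $Q^n$ consist of $n$ copies of $Q$ glued along $Z$.
The \emph{density} of $(Q,Z)$ is
\[
\frac{e(Q)-e(Q[Z])}{|Q|-|Z|}=\lim_{n\to\infty}\frac{e(Q^n)}{|Q^n|}.
\]
Its \emph{profile} is the set of pairs $(|I|,c)$ with the following property: $I$ is independent in $F$, and $F-I$ has an embedding in some $Q^n$ in which the vertices mapped outside $Z$ induce a subgraph of $F$ with $c$ components.
If the density is positive, the profile is a nonempty subset of $\{0,\dots,f\}^2$.
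We then define the rational number
\[
\theta(Q,Z):=\min_{0\le y\le1/2}\ \max_{(i,c)}\ \big\{(1-y)i+yc\big\},
\]
where $(i,c)$ runs over the profile.
Since $F$ is not bipartite, $i+c\le f-1$, and so $\theta(Q,Z)\le(f-1)/2$.
Finally, set
\begin{equation}\label{eq:theta}
\theta_F(d):=\min\Big(\big\{j(H):e(H)>d|H|\big\}\cup\big\{\theta(Q,Z):(Q,Z)\text{ has density}>d\big\}\Big).
\end{equation}
This function is nondecreasing, takes finitely many values, and is at most $(f-1)/2$.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:exp}}]
We begin with the upper bound, which holds for every $d>0$.
If $e(H)>d|H|$, then by Lemma~\ref{lem:test}(ii) a split graph with core $H$ has spectral radius above $\sqrt m+d$.
It contains $O(m^{j(H)})$ copies of $F$.

Now let $(Q,Z)$ have density greater than $d$, and let $y$ attain $\theta(Q,Z)$.
If $y=0$, let $n$ be a large constant.
If $y>0$, let $n=\lceil\eta m^y\rceil$ for a small constant $\eta>0$.
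By Lemma~\ref{lem:test}(ii), a split graph with core $Q^n$ has spectral radius above $\sqrt m+d$.
In an embedding of $F-I$ in $Q^n$, each component outside $Z$ lies in a single copy of $Q$.
By \eqref{eq:join}, the split graph therefore contains $O(\max_{(i,c)}(m/n)^in^c)=O(m^{\theta(Q,Z)})$ copies of $F$.

For the lower bound, choose $\eps\in(0,d/3)$ with $\theta_F(d-3\eps)=\theta_F(d)$.
We may assume that this value is finite.
Suppose that $\rho(G)>\sqrt m+d$ and $N(F,G)=o(m^{\theta_F(d)})$ along some sequence.
By Lemmas~\ref{lem:bal} and~\ref{lem:c}(ii), $\alpha=0$.
Let $H$ be the core of $G$ and let $a=|H|$.
If $H$ is a fixed graph, then $e(H)\ge da$.
So $N(F,G)=\Omega(m^{j(H)})$ with $j(H)\ge\theta_F(d-3\eps)$, a contradiction.
Hence we may assume that $a\to\infty$.

We extract a rooted graph from $H$.
By deleting edges, we may assume that $e(H)=(d+o(1))a$.
Label the vertices $1,2,\dots,a$ in order of nonincreasing degree.
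Along a subsequence, $\deg_H(i)/a$ tends to a limit $\delta_i$ for every $i$, and $\sum_i\delta_i\le2d$.
Choose $z$ with $\sum_{i>z}\delta_i<\eps$, and put $Z=\{1,\dots,z\}$.
We may assume that $H[Z]$ does not depend on $m$.

Let $K\to\infty$ so slowly that the vertices $z+1,\dots,K$ have total degree at most $\eps a$.
Delete the edges at these vertices to obtain $H_1$.
In $H_1$, every vertex outside $Z$ has degree at most $2e(H)/K=o(a)$.

A \emph{piece} is a connected graph on at most $f$ vertices together with some edges joining it to $Z$.
A copy of a piece in $H_1$ must fix $Z$ pointwise and place the connected graph outside $Z$.
There are finitely many pieces.
So along a subsequence, each piece with at least one edge has either $\Omega(a)$ edge-disjoint copies in $H_1$, or a maximal family of $o(a)$ edge-disjoint copies.
Call the piece \emph{frequent} in the first case.
We also call the piece with one vertex and no edges frequent.
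By the degree bound, a frequent piece has $\Omega(a)$ copies avoiding any given set of at most $f$ vertices outside $Z$.

For every other piece, delete all edges of a maximal edge-disjoint family of its copies.
This removes $o(a)$ edges and leaves a graph in which only frequent pieces occur.
Let $Q$ be this graph for one sufficiently large $m$, and keep $Q$ fixed from now on.
Then $(Q,Z)$ has density at least $d-2\eps$.

Let $(|I|,c)$ belong to the profile of $(Q,Z)$, and take a corresponding embedding of $F-I$.
Each of its $c$ components outside $Z$, together with its edges to $Z$, is a piece that occurs in $Q$, and so is frequent.
Choosing disjoint copies of these pieces one at a time gives $\emb(F-I,H)=\Omega(a^c)$.
Since $1\le a\le\sqrt m$, Lemma~\ref{lem:unbal}(ii) yields
\[
N(F,G)=\Omega\Big(\max_{(i,c)}(m/a)^ia^c\Big)=\Omega(m^{\theta(Q,Z)})=\Omega(m^{\theta_F(d-3\eps)}).
\]
This contradiction proves the lower bound.

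It remains to show that $\theta_F(d)=\theta^*(F)$ for all $d\ge f-1$.
Take a regular graph $Q$ with degree greater than $2d$ and girth greater than $f$, and let $Z=\varnothing$.
Its profile contains only pairs $(|I|,c(F-I))$ with $F-I$ a forest.
So $\theta_F(d)\le\theta^*(F)$.

Conversely, a graph $H$ with $e(H)>(f-1)|H|$ has a subgraph of minimum degree at least $f$.
It therefore contains every forest on at most $f$ vertices, and $j(H)\ge\theta^*(F)$.
Now let $(Q,Z)$ have density greater than $f-1$.
For large $n$, the same argument applies to $Q^n$ with the edges inside $Z$ removed.
Thus every forest $F-I$ embeds in $Q^n$ with no edge inside $Z$ and with its isolated vertices outside $Z$.
Each component then has a vertex outside $Z$, so the profile contains a pair $(|I|,c)$ with $c\ge c(F-I)$.
Hence $\theta(Q,Z)\ge\theta^*(F)$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor}}]
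By Theorem~\ref{thm:LLZ}, $\spex(m,F)-\sqrt m\to d_F>0$.
The graph $F$ is a spanning subgraph of some $K_{s,t}^+$ with $t+1\ge s$ exactly when $2\tau(F)\ge f-1$.
In that case, Theorem~\ref{thm:const} applies.

Suppose that $2\tau(F)<f-1$.
Theorem~\ref{thm:exp} with $d>\max\{f,d_F\}$ gives $N_F(m,\spex(m,F))=O(m^{\theta^*(F)})$.
If $F-I$ is a forest, then $|I|+c(F-I)=f-e(F-I)\le f-1$.
Equality means that $F-I$ has exactly one edge, and then $|I|\le\tau(F)<(f-1)/2<c(F-I)$.
So for $y$ slightly less than $1/2$, every term $(1-y)|I|+y\,c(F-I)$ is less than $(f-1)/2$.
Thus $\theta^*(F)<(f-1)/2$.
\end{proof}

\end{document}
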